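# A short proof of the Siegel–Weil formula for loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garland and Zhu proved a Siegel–Weil formula for the loop group of $\mathrm{Sp}_{2n}$ and an anisotropic quadratic space of dimension $m>6n+2$ over a number field. We deduce it from Weil's classical formula by one Poisson summation for each power of the loop variable. We prove convergence directly, by counting lattices according to height. The proof works throughout Weil's range $m>2n+2$.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a number field with adele ring $\mathbb A$, and let $\psi$ be a nontrivial character of $\mathbb A/F$. Let $(V,(\,,))$ be an anisotropic quadratic space over $F$ of dimension $m$, with a fixed basis. Put $G=\mathrm O(V)$, $\mathrm{Sp}=\mathrm{Sp}_{2n}$, $\mathcal O=F[[t]]$, $K=F((t))$ and $L=\mathcal O^{2n}$. Matrices act on the right.

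Let $\langle\,,\rangle_K$ be the standard symplectic form on $K^{2n}$, with $\langle e_i,e_{n+i}\rangle_K=1$. The space $\mathbb M=K^{2n}\otimes_FV$ has the $F$-valued symplectic form
$$\langle a\otimes x,\,a'\otimes x'\rangle=\operatorname{Res}\langle a,a'\rangle_K\,(x,x').$$
It is the direct sum of the isotropic subspaces $X=t^{-1}F[t^{-1}]^{2n}\otimes V$ and $\mathbb L=L\otimes V$. We write $y=y_-+y_+$ accordingly.

A subscript $\mathbb A$ or $v$ on these spaces means that coefficients are taken in $\mathbb A$ or $F_v$. Finite-dimensional adelic spaces carry the measure for which the rational points have covolume $1$. We write $[H]=H(F)\backslash H(\mathbb A)$. Compact quotients carry probability measures.

Extend each function $f$ on $X_{\mathbb A}$ to $\mathbb M_{\mathbb A}$ by $f(y)=\psi(\frac12\langle y_-,y_+\rangle)f(y_-)$. Then
$$f(y+z)=\psi(\tfrac12\langle y,z\rangle)f(y)\qquad(z\in\mathbb L_{\mathbb A}).\tag{1}$$
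The group $\mathrm{Sp}(\mathbb A[[t]])\times G(\mathbb A[[t]])$ acts on such functions by
$$(hf)(y)=f(yh).\tag{2}$$
Put $\theta(f)=\sum_{x\in X}f(x)$.

Let $\mathbb A\langle t\rangle$ be the restricted product of the $F_v((t))$ with respect to the series with integral coefficients. Let $F\langle t\rangle=K\cap\mathbb A\langle t\rangle$. A subscript $+$ denotes the power series in these rings. The Weil representation of [Z, GZ2] is an action of a central extension $\widetilde{\mathrm{Sp}}$ of $\mathrm{Sp}(\mathbb A\langle t\rangle)$, which splits over $\mathrm{Sp}(F\langle t\rangle)$. We recall it in §5. The formula concerns the following data.

* An element $g\in\widetilde{\mathrm{Sp}}$.
* A loop rotation $T$, trivial at the finite places and given at each infinite place by some $q_v\in F_v$ with $|q_v|>1$. Here $(T\phi)(x)=\phi(xT)$, where $T$ multiplies the coefficient of $t^{-j}e_i$ by $q_v^{j}$ if $i\le n$ and by $q_v^{j-1}$ if $i>n$.
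* A function $\phi=\prod\phi_v$ on $X_{\mathbb A}$. For $v\mid\infty$ it is a Gaussian $\phi_v(\sum x_jt^{-j})=\exp(-\sum P_v(x_j))$, with $P_v$ a positive definite real quadratic form. Its finite components satisfy the following condition.

**(F)** Let $\Lambda_v\subset X_v$ consist of the vectors with integral coordinates, and let $\varpi_v$ be a uniformizer. Each $\phi_v$ is bounded, and for some $a\geq0$ it is supported in $\varpi_v^{-a}\Lambda_v$ and invariant under translation by $\varpi_v^{a}\Lambda_v$. For almost all $v$ it is the characteristic function of $\Lambda_v$.

**Theorem 1.** *Let $m>2n+2$ and $f=Tg\phi$. Then*
$$\sum_{\gamma\in \mathrm{Sp}(F\langle t\rangle_+)\backslash \mathrm{Sp}(F\langle t\rangle)}(\gamma f)(0)=\int_{G(F\langle t\rangle_+)\backslash G(\mathbb A\langle t\rangle_+)}\theta(hf)\,dh,$$
*and both sides converge absolutely.*

### 1.2. Earlier work and what is new

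Garland and Zhu [GZ2, Theorem 7.5] proved this for $m>6n+2$, with an additional finiteness condition on the supports of the $\phi_v$. Their proof has three parts:

* a companion paper [GZ1], which extends Weil's proof to non-reductive groups attached to "snt-modules";
* a convergence theorem for loop Eisenstein series, by the method of Garland [G1, G2];
* the vanishing of certain extra orbital integrals.

Liu [Li] studied the convergence of these series further. Liu and Zhu [LZ1, LZ2] extended the formula to more general rotations and to certain isotropic $V$, keeping the Garland–Zhu method for the identity. Those extensions are not treated here. I know of no other proof.

The new contributions are the following.

1. The results of [GZ1] are replaced by a short induction, Proposition 5. No classification of orbits and no analysis of singular measures is needed.
2. Convergence is proved in full in §4, without Garland's theorem or the Iwasawa decomposition of a loop group. It suffices to compare sums with integrals up to an exponential factor, because the rotation supplies Gaussian decay.
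3. The hypothesis $m>6n+2$ is weakened to $m>2n+2$.

Several ideas are borrowed. From [GZ2] come the indexing of the Eisenstein series by lattices, the splitting of both sides according to a module $W$, and the use of a character of a stabilizer to kill the extra terms. Comparing a series with its unipotent integral goes back to Godement and, for loop groups, to Garland. The rank-one reduction is that of Gindikin–Karpelevich and Langlands [La]. Lemma 7 is a form of Weyl differencing.

### 1.3. What is quoted

We use the construction of the Weil representation, which is needed to state Theorem 1 and enters only in §5. We also use the compactness of $[G]$ and textbook facts on the affine Bruhat decomposition, listed in §4. The one deep input is the classical formula.

**Weil's theorem** [W, Théorèmes 1 and 5]. *Let $m>2l+2$, and let $\Phi$ be a Schwartz–Bruhat function on $V_{\mathbb A}^l=(F^l\otimes V)_{\mathbb A}$. Then, with absolute convergence,*
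$$\int_{[G]}\sum_{x\in V^l}\Phi(xh)\,dh=\sum_{D\subset F^l}\sum_{S}\int_{(D\otimes V)_{\mathbb A}}\Phi(x)\,\psi(\tfrac12(x,x)_S)\,dx.$$
*Here $D$ runs over subspaces, $S$ runs over symmetric bilinear forms on $D$, and $(\,,)_S=S\otimes(\,,)$.*

The right side is the Siegel Eisenstein series of $\mathrm{Sp}_{2l}$, written as a sum over Lagrangian subspaces. Sort the left side by the smallest $D$ with $x\in D\otimes V$. By induction on $l$, the terms with $D\ne F^l$ on the two sides agree. Hence
$$\int_{[G]}\sum_{\substack{x_1,\dots,x_l\in V\\ \text{independent}}}\Phi(xh)\,dh=\sum_{S\in\mathrm{Sym}_l(F)}\int_{V_{\mathbb A}^l}\Phi(x)\,\psi\Big(\tfrac12\sum_{i,j} S_{ij}(x_i,x_j)\Big)dx.\tag{3}$$

## 2. An explicit form of the theorem

Positive constants $c,C$ may change from line to line. Fix $0<\tau_v<1$ for each $v\mid\infty$. For Theorem 1 we shall take $\tau_v=|q_v|^{-1}$. For a vector series $y=\sum y_jt^j$ and a matrix power series $h=\sum h_jt^j$, put
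$$\|y\|_v^2=\sum|y_j|_v^2\tau_v^{2j},\qquad \|h\|_v=\sum|h_j|_v\tau_v^j\qquad(v\mid\infty),$$
$$\|y\|_v=\sup|y_j|_v,\qquad\|h\|_v=\sup|h_j|_v\qquad(v\nmid\infty).$$
Here $|y_j|_v$ is the Euclidean norm if $v\mid\infty$ and the maximum norm otherwise, and $|h_j|_v$ is the operator norm. These norms are submultiplicative. Call a set $\Omega$ of invertible matrices over $\mathbb A[[t]]$ *bounded* if $\|h^{\pm1}\|_v\le C_v$ on $\Omega$, with $C_v=1$ for almost all $v$.

Call $f=\prod f_v$ *tame* if it satisfies (F) and, for $v\mid\infty$, $f_v$ is a multiple of $e^{-Q_v}$, where $Q_v$ is a complex-valued quadratic form on the real vector space $X_v$ with
$$c\|x\|_v^2\le\operatorname{Re}Q_v(x)\le|Q_v(x)|\le C\|x\|_v^2.$$
Call $f$ *admissible* if $f=bf_0$ with $f_0$ tame and $b\in\mathrm{Sp}(\mathbb A[[t]])$. An admissible function is Schwartz–Bruhat on the adelic points of each finite-dimensional subspace of $X$.

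Let $\mathrm{Gr}=L\cdot\mathrm{Sp}(K)$ be the set of self-dual $\mathcal O$-lattices in $K^{2n}$. Let $\mathcal G=G(\mathcal O)\backslash G(\mathbb A[[t]])$. This is the inverse limit of the corresponding compact quotients modulo $t^k$. Define
$$E(f,U)=\int_{((U/(U\cap L))\otimes V)_{\mathbb A}}f(y)\,dy,\qquad E(f)=\sum_{U\in\mathrm{Gr}}E(f,U),\qquad I(f)=\int_{\mathcal G}\theta(hf)\,dh.$$
The first integrand is well defined by (1), since $U\otimes V$ is isotropic. By (1) again, $\theta$ is a sum over $\mathbb M/\mathbb L$. Thus $\mathrm{Sp}(\mathcal O)\times G(\mathcal O)$ only permutes its terms, and
$$I(\gamma f)=I(f),\qquad E(\gamma f,U)=E(f,U\gamma)\qquad(\gamma\in\mathrm{Sp}(\mathcal O)).\tag{4}$$

**Theorem 2.** *If $m>2n+2$ and $f$ is admissible, then $E(f)$ and $I(f)$ converge absolutely and are equal.*

We first replace formal series by bounded ones.

**Lemma 3.** *Let $H$ be $\mathrm{Sp}$ or $G$, and let $\Omega_0\subset H(\mathbb A)$ be compact. There is a bounded set $\Omega\subset H(\mathbb A[[t]])$ such that each $h\in H(\mathbb A[[t]])$ with $h(0)\in\Omega_0$ has the form $\gamma\omega$, with $\gamma\in H(\mathcal O)$, $\gamma(0)=1$ and $\omega\in\Omega$.*

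*Proof.* Since $\Omega_0$ is bounded, we may replace $h$ by $h\,h(0)^{-1}$ and assume $h(0)=1$. Let $\mathfrak h=\operatorname{Lie}H$. Choose a compact set $\mathfrak B$ with $\mathfrak h_{\mathbb A}=\mathfrak h_F+\mathfrak B$, such that $B_v/2$ is integral for all $B\in\mathfrak B$ and all finite $v$. For $B\in\mathfrak B$ and $j\ge1$, define $\omega_j(B)\in H(\mathbb A[[t]])$ by its components
$$\exp(t^jB_v)\quad(v\mid\infty),\qquad(1+t^jB_v/2)(1-t^jB_v/2)^{-1}\quad(v\nmid\infty).$$

If $h\equiv1 \pmod{t^j}$, write $h\equiv1+t^j(B'+B)\pmod{t^{j+1}}$ with $B'\in\mathfrak h_F$ and $B\in\mathfrak B$. Then $\exp(-t^jB')\,h\,\omega_j(B)^{-1}\equiv1\pmod{t^{j+1}}$. Iterating gives $h=\gamma\omega$, where $\omega=\cdots\omega_2(B_2)\omega_1(B_1)$ converges $t$-adically. The elements $\omega^{\pm1}$ are integral at the finite places, and have norm at most $\exp(C\sum_j\tau_v^j)$ at the infinite ones. ∎

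**Lemma 4.** *Let $f$ be tame, and let $\Omega$ be a bounded subset of $\mathrm{Sp}(\mathbb A[[t]])$ or $G(\mathbb A[[t]])$. Then $hf$ is tame for $h\in\Omega$, and $\sum_{x\in X}\sup_{h\in\Omega}|f(xh)|<\infty$.*

*Proof.* We have $(hf)(x)=\psi(\frac12\langle(xh)_-,(xh)_+\rangle)f((xh)_-)$. The map $x\mapsto(xh)_-$ and its inverse $x\mapsto(xh^{-1})_-$ have norm at most $C_v$. The quadratic form inside $\psi$ is $O(\|x\|_v^2)$, and is integral on $\Lambda_v$ for almost all $v$. So $hf$ is tame.

For $x\in X$ and $h\in\Omega$, the same formula gives $|f(xh)|\le C\exp(-c\sum_{v\mid\infty}\|x\|_v^2)$. It also shows that $f(xh)=0$ unless all coordinates of $x$ lie in a fixed fractional ideal $\mathfrak a$. The sum is therefore at most
$$C\prod_{j\ge1}\Big(\sum_{a\in\mathfrak a}\exp\Big(-c\sum_{v\mid\infty}\tau_v^{-2j}|a|_v^2\Big)\Big)^{2nm}.$$
This converges, since the $j$-th factor is $1+O(\exp(-c\min_v\tau_v^{-2j}))$. ∎

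By these lemmas, an admissible function is an $\mathrm{Sp}(\mathcal O)$-translate of a tame one. Since $[G]$ is compact, we also have $G(\mathbb A[[t]])=G(\mathcal O)\Omega$ with $\Omega$ bounded. Hence $\sum_x|f(xh)|$ is bounded in $h$, and **$I(f)$ converges absolutely** for admissible $f$.

## 3. The identity

In this section we grant the absolute convergence of $E(f)$. It is proved independently in §4.

### 3.1. Weil's formula over truncated polynomial rings

Let $1\le l\le n$ and $k=k_1\ge\dots\ge k_l\ge1$. Put $Y=\bigoplus_{i}V[t]/(t^{k_i})$. Let $Y^*$ be the set of $x\in Y$ for which $x_1(0),\dots,x_l(0)$ are linearly independent.

Let $\mathcal S$ be the space of symmetric $l\times l$ matrices with $S_{ij}\in t^{-\min(k_i,k_j)}\mathcal O/\mathcal O$. Thus $S=\sum_{p=1}^kt^{-p}S^{(p)}$, where $S^{(p)}$ is any symmetric matrix over $F$ indexed by the $i$ with $k_i\ge p$. The function
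$$\psi_S(x)=\psi\Big(\tfrac12\operatorname{Res}\sum_{i,j}S_{ij}(x_i,x_j)\Big)$$
on $Y_{\mathbb A}$ is invariant under $G(\mathbb A[[t]])$.

**Proposition 5.** *For every Schwartz–Bruhat function $\Phi$ on $Y_{\mathbb A}$,*
$$\int_{\mathcal G}\sum_{x\in Y^*}\Phi(xh)\,dh=\sum_{S^{(k)}}\cdots\sum_{S^{(1)}}\int_{Y_{\mathbb A}}\Phi(x)\psi_S(x)\,dx,$$
*the right side being an iterated sum.*

*Proof.* We use induction on $k$. The case $k=1$ is (3).

Let $k\ge2$, and let $r$ be the number of $i$ with $k_i=k$. Put $Z=t^{k-1}Y\cong V^r$ and $\bar Y=Y/Z$. The space $\bar Y$ has the same form as $Y$, with largest exponent $k-1$, and $Y^*$ is the preimage of $\bar Y^*$. For $x\in Y^*$ put $x^\circ=(x_1(0),\dots,x_r(0))$.

The elements $u_B=1+t^{k-1}B$, with $B\in\mathfrak o(V)$, form a normal subgroup of the orthogonal group modulo $t^k$. We may therefore replace $h$ by $u_Bh$ in the integral and average over $B\in[\mathfrak o(V)]$. Since $xu_B=x+t^{k-1}x^\circ B$, Poisson summation on $V^r$ gives
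$$\sum_{z\in Z}\Phi((x+z)u_Bh)=\sum_{\eta\in V^r}\psi(-(\eta,x^\circ B))\,\widehat\Phi_h(x,\eta),$$
where
$$\widehat\Phi_h(x,\eta)=\int_{V^r_{\mathbb A}}\Phi((x+t^{k-1}z)h)\,\psi((\eta,z))\,dz.$$
Let $x$ range over a linear complement of $Z$. Then $\widehat\Phi_h$ is a Schwartz–Bruhat function of $(x,\eta)$ that depends continuously on $h$. Its sum over rational points converges absolutely, uniformly for $h$ in compact sets. This justifies the interchanges below.

Averaging over $B$ retains exactly the $\eta$ with $\sum_i\eta_i\wedge x_i(0)=0$. As the $x_i(0)$ are independent, these are the vectors $\eta_j=\sum_is_{ij}x_i(0)$, with $s\in\mathrm{Sym}_r(F)$ uniquely determined. For such $\eta$,
$$\psi((\eta,z))=\psi_{t^{-k}s}(x+t^{k-1}z).$$
Indeed, in the argument of $\psi$ on the right, the term constant in $z$ is rational, and the term quadratic in $z$ has no residue because $k\ge2$.

It follows that $\widehat\Phi_h(x,\eta)=\Phi_s(\bar xh)$, where
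$$\Phi_s(\bar y)=\int_{Z_{\mathbb A}}(\Phi\psi_{t^{-k}s})(y+z)\,dz$$
is a Schwartz–Bruhat function on $\bar Y_{\mathbb A}$. So
$$\int_{\mathcal G}\sum_{x\in Y^*}\Phi(xh)\,dh=\sum_s\int_{\mathcal G}\sum_{\bar x\in\bar Y^*}\Phi_s(\bar xh)\,dh.$$
Apply the induction hypothesis to each $\Phi_s$, and put $S^{(k)}=s$. ∎

### 3.2. Matching the two sides

For $x\in\mathbb M/\mathbb L=(K^{2n}/L)\otimes V$, let $W(x)$ be the smallest $\mathcal O$-submodule $W\subset K^{2n}/L$ with $x\in W\otimes V$. It has finite length and depends only on the $G(\mathcal O)$-orbit of $x$. For each submodule $W$ of finite length, put
$$I_W(f)=\int_{\mathcal G}\sum_{W(x)=W}f(xh)\,dh,\qquad E_W(f)=\sum_{(U+L)/L=W}E(f,U).$$
The identity in Theorem 2 follows by summing the next proposition over $W$.

**Proposition 6.** *For admissible $f$ and every $W$, we have $I_W(f)=E_W(f)$.*

*Proof.* For $W=0$ both sides are $f(0)$. Otherwise, by elementary divisors, $W$ is generated by elements $t^{-k_i}a_i$ $(1\le i\le l)$, where $k_1\ge\dots\ge k_l\ge1$ and the $a_i$ are part of a basis of $L$. Elements of $W\otimes V$ are represented by
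$$x=\sum_it^{-k_i}a_i\otimes x_i,\qquad x_i\in V[[t]],$$
with $x_i$ determined modulo $t^{k_i}$. By Nakayama's lemma, $W(x)=W$ exactly when the $x_i(0)$ are independent. Consider the condition
$$\langle a_i,a_j\rangle_K\in t^{k_j}\mathcal O\quad\text{for all }i<j.\tag{5}$$

*Case 1: (5) holds.* For $j=2,\dots,l$ in turn, add to $a_j$ an element of $t^{k_j}L$ that makes it orthogonal to $a_1,\dots,a_{j-1}$. This is possible because pairing with these vectors maps $L$ onto $\mathcal O^{j-1}$. It preserves both $W$ and (5). The $a_i$ now span an isotropic direct summand, so $l\le n$ and they extend to a symplectic basis of $L$. Translating $f$ by an element of $\mathrm{Sp}(\mathcal O)$, we may assume $a_i=e_i$.

Since $e_1,\dots,e_l$ are mutually orthogonal, (1) shows that $\Phi(x_1,\dots,x_l)=f(\sum t^{-k_i}e_i\otimes x_i)$ is a well-defined function on $Y_{\mathbb A}$. The left side of Proposition 5 is then $I_W(f)$.

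Let $U\in\mathrm{Gr}$ have image $W$. The lattice $U\cap L$ is dual to $U+L$, so it is obtained from $L$ by replacing the basis vector $e_{n+j}$ by $t^{k_j}e_{n+j}$ for $j\le l$. Hence $U$ is generated by $U\cap L$ and vectors
$$u_i=t^{-k_i}e_i+\sum_{j\le l}t^{k_j}S_{ij}e_{n+j},$$
with unique $S_{ij}\in t^{-k_j}\mathcal O/\mathcal O$. As $\langle u_i,u_j\rangle_K=S_{ji}-S_{ij}$ is integral, we have $S\in\mathcal S$.

Conversely, take a symmetric representative of any $S\in\mathcal S$. The vectors $u_i,\ t^{k_i}e_{n+i}$ $(i\le l)$ and $e_i,\ e_{n+i}$ $(l<i\le n)$ form a symplectic basis of a lattice $U\in\mathrm{Gr}$ with image $W$.

By (1), $f(\sum u_i\otimes x_i)=\Phi(x)\psi_S(x)$. Therefore $E_W(f)=\sum_{S\in\mathcal S}\int\Phi\psi_S$. By absolute convergence, this is the right side of Proposition 5.

*Case 2: (5) fails for some $i<j$.* We show that both sides vanish. A lattice with image $W$ contains $t^{-k_i}a_i+z$ and $t^{-k_j}a_j+z'$ for some $z,z'\in L$. If their pairing were integral, multiplying it by $t^{k_i+k_j}$ would give $\langle a_i,a_j\rangle_K\in t^{k_j}\mathcal O$. So $E_W(f)=0$.

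Let $W(x)=W$. By (1), $f(xh)$ depends only on $h$ modulo $t^{2k_1}$. Let $G'$ be the unipotent $F$-group of orthogonal series modulo $t^{2k_1}$ with constant term $1$. Let $G'_x$ be the stabilizer of $x$ modulo $\mathbb L$. For $u\in G'_x(\mathbb A)$, (1) gives
$$f(xuh)=\chi_x(u)f(xh),\qquad\chi_x(u)=\psi(\tfrac12\langle x,xu\rangle).$$
Because $\mathbb L$ is isotropic, $\chi_x$ is a character. It is trivial on $G'_x(F)$. Unfolding $\int_{[G']}\sum_{W(x)=W}f(xuh)\,du$ gives a sum over $G'(F)$-orbits, in which the orbit of $x$ carries the factor $\int_{[G'_x]}\chi_x$. Since $G'$ is normal, we get $I_W(f)=0$ once each $\chi_x$ is known to be nontrivial.

Choose $x_1^*,\dots,x_l^*\in V[[t]]$ with $(x_p,x_{p'}^*)=\delta_{pp'}$. For $b\in\mathcal O$, define a skew endomorphism $B$ of $V[[t]]$ by
$$yB=b\,t^{k_i}\big((y,x_i^*)x_j^*-(y,x_j^*)x_i^*\big).$$
Then $xB=b\,a_i\otimes x_j^*-b\,t^{k_i-k_j}a_j\otimes x_i^*$ lies in $\mathbb L$, and
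$$\langle x,xB\rangle=-2\operatorname{Res}\big(b\,t^{-k_j}\langle a_i,a_j\rangle_K\big).$$
This is nonzero for suitable $b$. For $p\ge2$ we have $\langle x,xB^p\rangle=-\langle xB,xB^{p-1}\rangle=0$. So for $s\in\mathbb A$, the element $\exp(sB)$ lies in $G'_x(\mathbb A)$ and $\chi_x(\exp sB)=\psi(\frac s2\langle x,xB\rangle)$. Thus $\chi_x\neq1$. ∎

## 4. Convergence of the Eisenstein series

By (4) and Lemmas 3 and 4, we may assume that $f$ is tame.

For $k\ge1$ let $M_k=t^{-k}L/t^kL$. Give it the norms of §2, using the monomial basis $t^je_i$ $(-k\le j<k)$, and give its exterior powers the induced norms. The height of a subspace $D$ with basis $y_1,\dots,y_d$ is
$$H(D)=\prod_v\|y_1\wedge\dots\wedge y_d\|_v^{d_v}.$$
Here $d_v=2$ for complex $v$ and $d_v=1$ otherwise, and finite places have their normalized absolute values. For $U\in\mathrm{Gr}$ with $t^kL\subset U\subset t^{-k}L$, put $U_k=U/t^kL$ and
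$$\mathcal H(U)=H(U_k)/H(L_k).$$
This is independent of $k$. Finally, put $q=\prod_{v\mid\infty}\tau_v^{-d_v}>1$.

### 4.1. A single term

**Lemma 7.** *There is a constant $C=C(f)$ such that $|E(f,U)|\le C^k\,\mathcal H(U)^{-m/2}$ whenever $t^kL\subset U\subset t^{-k}L$.*

*Proof.* By (1), $f$ defines a function on $(M_k\otimes V)_{\mathbb A}$. Let $M_k^-$ be the span of the monomials of negative degree, and put
$$A(y)=\int_{(M_k^-\otimes V)_{\mathbb A}}\psi(\tfrac12\langle x,y\rangle)f(x+y)\overline{f(x)}\,dx.$$
Up to phases, its local factors are $A_v(y)=\int\psi_v(\langle x,y_+\rangle)f_v(x+y_-)\overline{f_v(x)}\,dx$. We bound them with constants independent of $k$.

Let $v$ be finite. Cauchy–Schwarz gives $|A_v(y)|\le A_v(0)$. If $A_v(y)\ne0$, then the support condition in (F) bounds $y_-$, and the invariance condition bounds $y_+$. So $A_v$ is supported in $\|y\|_v\le C_v$, with $C_v=1$ for almost all $v$.

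Let $v$ be infinite. Write $Q_v=Q'+iQ''$ with $Q',Q''$ real, and $\psi_v(\langle x,y_+\rangle)=e^{i\ell_0(x)}$ with $\ell_0$ real linear. Put $\ell=\ell_0-2Q''(\cdot,y_-)$. Shifting $x$ by $-y_-/2$ and evaluating the Gaussian integral gives
$$|A_v(y)|=A_v(0)\exp\Big(-\tfrac12Q'(y_-)-\tfrac18\max_{x\ne0}\frac{\ell(x)^2}{Q'(x)}\Big).$$
Since $\|y_+\|_v\le C\|\ell_0\|\le C(\|\ell\|+\|y_-\|_v)$, this is at most $A_v(0)e^{-c\|y\|_v^2}$.

After adjusting constants, we therefore have $|A|\le A(0)\mu$, and $|f|^2\le C\mu$ on $(M_k^-\otimes V)_{\mathbb A}$, where
$$\mu(y)=\prod_{v\mid\infty}e^{-c\|y\|_v^2}\prod_{v\nmid\infty}\mathbf 1_{\|y\|_v\le C_v}.$$
For a subspace $D\subset M_k$, choosing an orthonormal basis of each $D_v$ shows that
$$\int_{(D\otimes V)_{\mathbb A}}\mu=\kappa^{\dim D}H(D)^{-m},$$
with $\kappa$ independent of $D$ and $k$.

The integrand defining $A(y)$ depends on $x$ only modulo $(L_k\otimes V)_{\mathbb A}$. Let $y\in(U_k\otimes V)_{\mathbb A}$ and $z\in((U_k\cap L_k)\otimes V)_{\mathbb A}$. Replacing $y$ by $y+z$ multiplies the integrand by $\psi(\langle x,z\rangle)$. The annihilator of $U_k\cap L_k$ is $U_k+L_k$, so Fourier inversion gives
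$$\int A(y+z)\,dz=\int_{((U/(U\cap L))\otimes V)_{\mathbb A}}f(x+y)\overline{f(x)}\,dx.$$
Integrating over the class of $y$, we obtain
$$|E(f,U)|^2=\int_{(U_k\otimes V)_{\mathbb A}}A(y)\,dy\le C\kappa^{4nk}\big(H(M_k^-)H(U_k)\big)^{-m}.$$
Since $H(M_k^-)H(L_k)=q^{2nk}\ge1$, the lemma follows. ∎

### 4.2. The sum over a Bruhat cell

Order the monomials as $\varepsilon_i$ $(i\in\mathbb Z)$, with
$$(\varepsilon_1,\dots,\varepsilon_{2n})=(e_1,\dots,e_n,e_{2n},\dots,e_{n+1}),\qquad\varepsilon_{i+2n}=t\varepsilon_i.$$
Let $N$ be the group of symplectic power series that are upper unitriangular in this order. For $\lambda\in\mathbb Z^n$, put $|\lambda|^2=\sum\lambda_i^2$ and $t^\lambda=\operatorname{diag}(t^{\lambda_1},\dots,t^{\lambda_n},t^{-\lambda_1},\dots,t^{-\lambda_n})$.

An affine root $\nu=\bar\nu+j\delta$ has the root subgroup $x_\nu(y)=x_{\bar\nu}(yt^j)$. It is positive if this subgroup lies in $N$. Let $\mathcal W$ be the set of $w$ in the affine Weyl group such that $w^{-1}\bar\nu>0$ for all positive finite roots $\bar\nu$. Put $\Delta_w=\{\nu>0:w\nu<0\}$ and $N_w=\prod_{\nu\in\Delta_w}x_\nu$. We use these standard facts (see [IM] and [K, Chapters 3 and 6]).

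* **(B1)** $\mathrm{Gr}$ is the disjoint union of the cells $Lw\,N(F)$, $w\in\mathcal W$. The relation $Lw=Lt^\lambda$ defines a bijection $\mathcal W\to\mathbb Z^n$. The unipotent group $N_w$ acts simply transitively on the cell. The product measure on $N_w(\mathbb A)$ gives an $N(\mathbb A)$-invariant measure on the adelic cell, and gives $[N_w]$ volume $1$.
* **(B2)** Every element of $\mathcal W$ other than $1$ has the form $ws$, where $w\in\mathcal W$ and $s$ is the reflection in a simple root $\alpha$ with $w\alpha>0$. Then $\Delta_{ws}=s\Delta_w\sqcup\{\alpha\}$ and $N_{ws}=s^{-1}N_ws\cdot x_\alpha$.
* **(B3)** Let $\rho$ take the value $1$ on all simple coroots. Then $\sum_{\nu\in\Delta_w}\nu=\rho-w^{-1}\rho$. If $\beta=j\delta-\bar\beta$, then $\langle\rho,\beta^\vee\rangle=(n+1)a-\langle\rho,\bar\beta^\vee\rangle$, where $a=j$ for long $\bar\beta$ and $a=2j$ for short $\bar\beta$.

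**Proposition 8.** *Let $\sigma>n+1$. There is a constant $C$ such that, for all $\lambda\in\mathbb Z^n$,*
$$\sum_{U\in Lt^\lambda N(F)}\mathcal H(U)^{-\sigma}\le C^{1+|\lambda|}\,q^{-(\sigma-n-1)|\lambda|^2}.$$

*Proof.* We use Plücker vectors in the semi-infinite wedge space $\bigcup_k\bigwedge^{2nk}M_k$ (compare [K, Chapter 14]). Its basis consists of the wedges $\varepsilon_{i_1}\wedge\varepsilon_{i_2}\wedge\cdots$ with $i_1<i_2<\cdots$ and $i_p=p$ for large $p$. Write $|\xi|$ for the adelic height, formed as above, for which this basis is orthonormal at every place. Let $\xi_w$ be the wedge of the monomials in $Lw$.

Let $\tau$ be the idele with infinite components $\tau_v$ and finite components $1$. The substitution $t\mapsto\tau t$ induces a diagonal operator $R$ on the wedge space, normalized to fix $\xi_1$. By the definition of $\mathcal H$,
$$\mathcal H(Lw\gamma)=|\xi_w\gamma R|\qquad(\gamma\in N(F)).$$

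*Step 1: the integral without rotation.* We show that
$$J_w:=\int_{N_w(\mathbb A)}|\xi_wu|^{-\sigma}du\le C^{|\Delta_w|}.$$
As $J_1=1$, it suffices to prove $J_{ws}\le CJ_w$ in the situation of (B2).

The copy of $\mathrm{SL}_2$ attached to the simple root $\alpha$ is block diagonal. Up to signs, it acts in the standard way on disjoint pairs of consecutive monomials, and it fixes the other monomials. Together with $N$, it generates a group of block triangular matrices whose diagonal blocks have determinant $1$. This group acts on the wedge space factor by factor. The standard maximal compact subgroup of $\mathrm{SL}_2(\mathbb A)$ preserves $|\cdot|$.

The root $\beta=w\alpha$ is positive and $(ws)^{-1}\beta<0$. As $ws\in\mathcal W$, this forces $\beta=j\delta-\bar\beta$ with $\bar\beta>0$ and $j\ge1$. Let $a\geq1$ be as in (B3). We claim that
$$\xi_w\,\alpha^\vee(z)=z^{-a}\xi_w.\tag{6}$$
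A pair of monomials contributes only if exactly one member lies in $Lw$. That member is the second, because $x_\alpha$ fixes $Lw$, so the pair contributes $z^{-1}$. Under $w^{-1}$, these pairs become the pairs $\{t^pe,t^{p+j}e'\}$ attached to $\beta$ with exactly one member in $L$, that is, with $-j\le p<0$. There is one choice of basis vectors $(e,e')$ for long $\bar\beta$, and there are two for short $\bar\beta$. This proves (6).

By (B2),
$$J_{ws}=\int_{\mathbb A}\int_{N_w(\mathbb A)}|\xi_w\,u\,s\,x_\alpha(y)|^{-\sigma}\,du\,dy.$$
The Iwasawa decomposition in $\mathrm{SL}_2(\mathbb A)$ writes $s\,x_\alpha(y)=\left(\begin{smallmatrix}0&-1\\1&y\end{smallmatrix}\right)$ as $x_\alpha(y')\alpha^\vee(z)$ times an element of the maximal compact subgroup. Here $|z|_{\mathbb A}^{-1}=|(1,y)|\geq 1$ is the usual height.

The compact factor does not change the integrand, and $x_\alpha(y')$ is absorbed by the invariance in (B1). Now move $\alpha^\vee(z)$ past $u$. The change of variables contributes $\prod_{\nu\in\Delta_w}|z|_{\mathbb A}^{\langle\nu,\alpha^\vee\rangle}$. By (6) and (B3),
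$$J_{ws}=J_w\int_{\mathbb A}|(1,y)|^{-b}\,dy,$$
where
$$b=a\sigma+1-\langle\rho,\beta^\vee\rangle=a(\sigma-n-1)+1+\langle\rho,\bar\beta^\vee\rangle\ \ge\ \sigma-n+1\ >\ 2.$$
The last integral decreases with $b$. It converges for $b>2$, since its finite part is a constant times $\zeta_F(b-1)/\zeta_F(b)$ and its infinite factors converge for $b>1$. This proves Step 1.

*Step 2: the rotation.* Let $Lw=Lt^\lambda$. If $\bar\nu+j\delta\in\Delta_w$, its root subgroup moves $Lt^\lambda$, so $0\le j<-\langle\bar\nu,\lambda\rangle$. Hence $|\Delta_w|=O(|\lambda|)$ and
$$\sum_{\bar\nu+j\delta\in\Delta_w}j\le\tfrac12\sum_{\bar\nu>0}\langle\bar\nu,\lambda\rangle^2=(n+1)|\lambda|^2.$$
Counting the degrees of the monomials gained and lost in passing from $L$ to $Lt^\lambda$ gives $\xi_wR=\tau^{-|\lambda|^2}\xi_w$. Also $R^{-1}x_{\bar\nu+j\delta}(y)R=x_{\bar\nu+j\delta}(\tau^jy)$, and $|\tau|_{\mathbb A}=q^{-1}$. Changing variables, we get
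$$\int_{N_w(\mathbb A)}|\xi_wuR|^{-\sigma}du=q^{-\sigma|\lambda|^2+\sum j}J_w\le C^{|\lambda|}q^{-(\sigma-n-1)|\lambda|^2}.\tag{7}$$

*Step 3: from the integral to the sum.* For $u\in N(\mathbb A)$ put
$$Z_w(u)=\sum_{\gamma\in N_w(F)}|\xi_w\gamma uR|^{-\sigma}\in(0,\infty].$$
The sum to be estimated is $Z_w(1)$. The function $Z_w$ is left $N(F)$-invariant, since $\xi_wN_w(F)=\xi_wN(F)$.

The constant terms of $N$ form a unipotent group, whose adelic quotient is compact. So Lemma 3 gives $N(\mathbb A)=N(F)\Omega$, with $\Omega$ bounded and independent of $w$.

Let $k=\max(1,|\lambda_1|,\dots,|\lambda_n|)$. All the vectors $\xi_w\gamma$ lie in $\bigwedge^{2nk}M_k$. An element $\omega\in\Omega$ has norm at most $C_v$ on $M_k$, hence at most $C_v^{2nk}$ on this exterior power. Thus $|\xi_w\gamma\omega R|\le C^k|\xi_w\gamma R|$, and therefore
$$Z_w(1)\le C^{k}Z_w(u)\qquad\text{for all }u\in N(\mathbb A).$$
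Integrate over $[N_w]$, unfold, and apply (7). ∎

Take $\sigma=m/2$. Lemma 7 and Proposition 8 give
$$\sum_{U\in\mathrm{Gr}}|E(f,U)|\le\sum_{\lambda\in\mathbb Z^n}C^{1+|\lambda|}q^{-(m/2-n-1)|\lambda|^2}<\infty.$$
This completes the proof of Theorem 2.

## 5. Proof of Theorem 1

It remains to translate Theorem 2 into the language of the Weil representation. By its construction ([Z], recalled in [GZ2, §2]), that representation has the following description.

At each place it is a projective representation of $\mathrm{Sp}(F_v((t)))$. The subgroup $\mathrm{Sp}(F_v[[t]])$ acts by (2), and $t^\lambda$ acts by the partial Fourier transform
$$(\mathcal F_\lambda f)(x)=\int_{(X\cap\mathbb Lt^\lambda)_v}\psi_v(\langle z,(xt^\lambda)_+\rangle)\,f((xt^\lambda)_-+z)\,dz.$$
An element $g\in\widetilde{\mathrm{Sp}}$ acts place by place, and $g_v$ fixes the characteristic function of $\Lambda_v$ for almost all $v$. The rotation $T$ normalizes $\widetilde{\mathrm{Sp}}$. On $\mathrm{Sp}(F\langle t\rangle)$ the action is lifted to a true representation, in which $\mathrm{Sp}(F\langle t\rangle_+)$ acts by (2).

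For $F'=F$ or $F_v$, we use the Cartan decomposition in the form
$$\mathrm{Sp}(F'((t)))=\bigcup_\lambda\mathrm{Sp}(F'[[t]])\,t^\lambda\,\mathrm{Sp}(F'[t]).\tag{8}$$
The last factor can be taken polynomial because $\mathrm{Sp}(F'[t])$ maps onto each $\mathrm{Sp}(F'[t]/(t^j))$, a group generated by root elements.

**Lemma 9.** *If $f_0$ is tame and $g\in\widetilde{\mathrm{Sp}}$, then $gf_0$ is admissible.*

*Proof.* Apply (8) at the finitely many places where $g_v$ does not fix $f_{0,v}$. The first factor is allowed by the definition of admissibility. The polynomial factor preserves tameness by Lemma 4.

The operator $\mathcal F_\lambda$ is a Fourier transform in finitely many coordinates, followed by a shift of coordinates that changes norms by a bounded factor. At a finite place it clearly preserves (F).

At an infinite place, transform one real coordinate $x_1$ at a time. Write $Q_v=ax_1^2+2x_1\ell(x')+Q_0(x')$. The transform of $e^{-Q_v}$ is a multiple of $e^{-\widehat Q}$, where
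$$\widehat Q(\eta,x')=Q_0(x')-(\ell(x')-i\eta/2)^2/a.$$
The upper bound for $|\widehat Q|$ is clear. Taking absolute values inside the Fourier integral and using homogeneity gives $\operatorname{Re}\widehat Q\ge c\|x'\|_v^2$. Since $\operatorname{Re}(1/a)>0$, we also have $\operatorname{Re}\widehat Q\ge c\eta^2-C\|x'\|_v^2$. A convex combination of these two inequalities gives the required lower bound. ∎

The function $T\phi$ is tame for $\tau_v=|q_v|^{-1}$. So $f=(TgT^{-1})T\phi$ is admissible, and Theorem 2 applies to it.

Bounded subsets of $G(\mathbb A[[t]])$ lie in $G(\mathbb A\langle t\rangle_+)$. Lemma 3 therefore identifies $G(F\langle t\rangle_+)\backslash G(\mathbb A\langle t\rangle_+)$ with $\mathcal G$, and the right side of Theorem 1 is $I(f)$.

For the left side, let $\mathcal F_\lambda$ now denote the adelic operator, with our normalization of measures. The rational element $t^\lambda$ acts by $c_\lambda\mathcal F_\lambda$ for some scalar $c_\lambda$. We check that $c_\lambda=1$.

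By Lemma 9, $\theta$ converges absolutely on all $\widetilde{\mathrm{Sp}}$-translates of tame functions. It is invariant under $\mathrm{Sp}(F[t])$, and under every $\mathcal F_{\lambda'}$ by Poisson summation. A root element over $F[t,t^{-1}]$ has the form $t^{\lambda'}p\,t^{-\lambda'}$ with $p\in\mathrm{Sp}(F[t])$. It therefore acts by $\mathcal F_{\lambda'}p\,\mathcal F_{\lambda'}^{-1}$ and preserves $\theta$. Since $t^\lambda$ is a product of such elements, it too preserves $\theta$. Testing on a nonnegative tame function that is positive at $0$ gives $c_\lambda=1$.

Finally, by (8), the map $\gamma\mapsto L\gamma$ is a bijection from $\mathrm{Sp}(F\langle t\rangle_+)\backslash\mathrm{Sp}(F\langle t\rangle)$ onto $\mathrm{Gr}$, and each coset has a representative $t^\lambda p$ with $p\in\mathrm{Sp}(F[t])$. By (4),
$$(t^\lambda pf)(0)=(\mathcal F_\lambda pf)(0)=E(pf,Lt^\lambda)=E(f,Lt^\lambda p).$$
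So the left side of Theorem 1 is $E(f)$, term by term. ∎
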